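\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZZ}{\mathsf{Z}_2}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ACw}{\mathsf{AC}_\omega}
\newcommand{\SPOTS}{\mathsf{SPOTS}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sg}{sg}

\title{The strength of a nonprincipal ultrafilter}
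\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We show that adding a nonprincipal ultrafilter to full second-order arithmetic is not conservative: together with $\Pi^1_3$-comprehension it proves a $\Sigma^1_4$-sentence which is unprovable even in $\ZF$ with countable choice. We use this to refute Hrbacek's conjecture that the nonstandard set theory $\SPOTS$ is conservative over $\ZF$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BBS} van den Berg, Briseid and Safarik explained why countable saturation makes classical nonstandard arithmetic as strong as full second-order arithmetic $\ZZ$. The initial segments of an external property of numbers are coded by finite sets, and once one can pass to a code of nonstandard length, a single set represents the property on all standard numbers. This argument gives more comprehension than $\ZZ$ asks for. It also applies to formulas which mention a nonstandard number $H$, and therefore, in the presence of transfer, to formulas which mention the nonprincipal ultrafilter
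\[ \U = \{ \, x \subseteq \NN \text{ standard} : H \in x \, \}. \]
Does this surplus yield new theorems about the standard sets?

In standard terms this is the conservation problem for ultrafilters. One adds to a subsystem of $\ZZ$ a predicate for a nonprincipal ultrafilter, admits it in the axiom schemes, and asks whether new sentences of the original language become provable. They do not in the case of $\mathsf{ACA}_0$ \cite{Enayat,Kreuzer,Towsner}, of $\mathsf{ATR}_0$ and $\CA{1}$ \cite{Towsner}, of $\CA{2}$ \cite{MS}, or of $\ZZ$ with the scheme of dependent choice (see \cite{Enayat}). For $\ZZ$ itself, Montalb\'an and Shore \cite{MS} obtained conservativity for $\Pi^1_4$-sentences. As far as we know, the problem for arbitrary sentences has remained open, as has the problem for $\CA{n}$ with $n \geq 3$. A related question comes from nonstandard set theory. Hrbacek and Katz \cite{HK} proved that their theory $\mathsf{SPOT}$ is conservative over $\ZF$. Hrbacek \cite{Hrbacek} conjectured the same for its multi-level version $\SPOTS$, in which he developed Jin's proof of Szemer\'edi's theorem.

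We answer both questions in the negative. We will find a $\Sigma^1_4$-sentence which follows from $\Pi^1_3$-comprehension with an ultrafilter, but cannot be proved in $\ZF$ with the axiom of countable choice $\ACw$. In view of the results above, this is optimal as regards both the amount of comprehension and the complexity of the sentence. For the proof we build a model with a definable tree which has neither leaves nor infinite branches, but in which any ultrafilter would single out a successor of every node. To make the tree definable we rely on a theorem of Friedman, Gitman and Kanovei \cite{FGK}. We then adapt the argument from \cite{BBS} to show that $\SPOTS$ proves the same sentence.

\section{Formalities}

For second-order arithmetic we follow \cite{Simpson}. Sets of natural numbers will be called \emph{reals} and identified with their characteristic functions, and $+$ on reals or binary strings is pointwise addition modulo 2. Finite and infinite sequences of reals are coded by reals as usual, and $v_k$ is the $k$th term of the sequence coded by $v$.

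We extend the language with a predicate $\U$ on set variables. The \emph{ultrafilter axioms} say that $\U$ is closed under supersets and binary intersections, contains no finite set, and contains each set or its complement. The classes $\Sigma^1_n$ and $\Pi^1_n$ of the extended language are defined by treating $\U(x)$ as atomic. The system $\CA{n}(\U)$ consists of $\CA{n}$, the ultrafilter axioms, and comprehension for $\Pi^1_n$-formulas of the extended language. It proves comprehension, and hence induction, for $\Sigma^1_n$-formulas of that language too. The union of these systems is $\ZZ(\U)$. Richer languages are used in \cite{MS,Towsner}, but our proof will not need them.

Unprovability results assume the consistency of $\ZF$. We will use Shoenfield's absoluteness theorem, as well as the fact that ``$x \in L[y]$'' is a $\Sigma^1_2$-relation between reals.

Next we recall the tree iteration of Jensen's forcing from \cite{FGK}. That paper constructs in $L$ a sequence of $n$-step iterations $\JJ_n$, each an initial part of the next. Every iterand is a poset of perfect binary trees which contains, for each string, the tree of all strings compatible with it. Let $A \in L$ have size $\omega_1$ in $L$. A \emph{position} is a sequence $\nu = \langle i, \xi_1, \ldots, \xi_m \rangle$ with $i \in A$, $m \geq 0$ and $\xi_1, \ldots, \xi_m < \omega_1$. A condition in $\JJ(A)$ is a function $p$ on a finite set of positions, closed under nonempty initial segments, such that $p(\nu) \in \JJ_{|\nu|}$ and $p(\nu \res n) = p(\nu) \res n$. One strengthens a condition by enlarging its domain and strengthening its values.

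A generic filter assigns to each position $\nu$ a sequence $x_\nu$ of $|\nu|$ reals. We have $x_{\nu \res n} = x_\nu \res n$, and distinct positions receive distinct sequences. A condition $p$ belongs to the filter precisely when, for each $\nu \in \dom p$, the terms of $x_\nu$ are branches through the trees named by $p(\nu)$, each name being evaluated using the preceding terms. Automorphisms of the tree of positions act on $\JJ(A)$. Moreover:
\begin{itemize}
\item[$(*)$] If a condition $p'$ is a restriction of $p$, and $q \leq p'$ satisfies $\dom q \cap \dom p = \dom p'$, then $p$ and $q$ are compatible.
\end{itemize}
Indeed, at the remaining positions of $p$ one continues the values of $q$ with the tails of the values of $p$. The result we need is the following.

\begin{theo}[Friedman, Gitman and Kanovei \cite{FGK}] \label{FGKtheo}
In $L$ the forcing $\JJ(A)$ has the countable chain condition. There is a $\Pi^1_2$-formula $\Gen(z)$ such that in every $\JJ(A)$-generic extension of $L$ the finite sequences of reals satisfying $\Gen$ are exactly the $x_\nu$.
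\end{theo}

This description of $\Gen$ survives the addition of a Cohen real.

\begin{lemm} \label{cohen}
Let $W$ be a $\JJ(A)$-generic extension of $L$. In a Cohen extension of $W$ the sequences satisfying $\Gen$ are still exactly the $x_\nu$.
\end{lemm}
\begin{proof}
By Shoenfield's theorem we only have to exclude solutions outside $W$. If one Cohen extension of $W$ has such a solution, then by homogeneity all of them do. Force over $W$ with $\JJ(\omega_1)$, obtaining sequences $x'_\nu$. Since $\JJ(A) \times \JJ(\omega_1)$ is the tree iteration for the disjoint union of $A$ and $\omega_1$, Theorem \ref{FGKtheo} applies to the resulting model. For $n < \omega$ let $c(n)$ be the first digit of the real at the new position $\langle n \rangle$. Conditions have finite domains, so $c$ is a Cohen real over $W$. It follows that $W[c]$ contains some $x'_\nu$.

Let $q$ force that $x'_\nu$ is the value at $c$ of a certain Cohen name from $W$. We may assume that $\nu \in \dom q$ and that $q$ decides the first digit of the real at $\nu \res 1$. Let $\pi$ exchange the cones above $\nu \res 1$ and $\langle \xi \rangle$, where $\xi \geq \omega$ and $\langle \xi \rangle \notin \dom q$. Then $q$ and $\pi q$ have a common extension. This extension forces $\pi \dot c = \dot c$, and therefore $x'_\nu = x'_{\pi \nu}$, which is impossible.
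\end{proof}

\section{An ultrafilter makes dependent choices}

In this section we isolate a kind of failure of dependent choice which an ultrafilter rules out. For reals $v$ and $e$, let $v^e$ be the sequence whose $k$th term is $v_k$ if $e(k) = 0$ and the complement of $v_k$ otherwise. Given formulas $\theta(a,v,a')$ and $\chi(a,a')$ without $\U$ and without further free variables, let $\Omega(\theta,\chi)$ be the conjunction of the universal closures of
\begin{align}
& \exists a, v, a' \, \theta(a,v,a'), \tag{$\Omega 1$} \\
& \theta(a,v,a') \to \exists w, a'' \, \theta(a',w,a''), \tag{$\Omega 2$} \\
& \theta(a,v,a') \to \exists a'' \, \theta(a,v^e,a''), \tag{$\Omega 3$} \\
& \theta(a,v,a') \land \theta(a,w,a'') \land \forall k \, ( \, v_k \cap w_k \text{ is infinite} \, ) \to a' = a'', \tag{$\Omega 4$} \\
& \theta(a,v,a') \to \lnot \chi(a,a'), \tag{$\Omega 5$} \\
& \exists n \, \chi(z_n, z_{n+1}). \tag{$\Omega 6$}
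\end{align}
Here $k$ and $n$ range over numbers and the other variables over reals. One should read $\theta(a,v,a')$ as ``$v$ leads from $a$ to $a'$''. The first two clauses say that one can start walking and always continue, and the last two say that there is no infinite walk. The middle two say that a step is determined by infinitely many choices between a set and its complement.

If $\theta$ and $\chi$ are $\Sigma^1_3$, then prenexing and contracting quantifiers turns $\Omega(\theta,\chi)$ into a $\Pi^1_4$-sentence. The formula $\chi$ is there only to achieve this bound.

\begin{theo} \label{positive}
If $\theta$ and $\chi$ are $\Sigma^1_3$, then $\CA{3}(\U) \vdash \lnot \Omega(\theta,\chi)$.
\end{theo}
\begin{proof}
Assume $\Omega(\theta,\chi)$. Call $a$ \emph{active} if $\exists v, a' \, \theta(a,v,a')$, and put
\[ R(a,a') :\equiv \exists v \, \big( \, \theta(a,v,a') \land \forall k \, \forall x \, ( x = v_k \to \U(x) ) \, \big). \]
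Suppose $\theta(a,v,a')$. Comprehension gives us $e = \{ k : v_k \notin \U \}$, and all terms of $v^e$ lie in $\U$. So by $(\Omega 3)$ every active real has an $R$-successor. This successor is active by $(\Omega 2)$. It is unique by $(\Omega 4)$, because two members of $\U$ have infinite intersection.

By $(\Omega 1)$ we can fix an active $a^*$. Write $R(a,a')$ as $\exists w \, \rho(a,a',w)$, with $\rho$ a $\Pi^1_2$-formula of the extended language, and consider the $\Pi^1_2$-formula
\[ P(n,z,w) :\equiv z_0 = a^* \land \forall m < n \, \rho(z_m, z_{m+1}, w_m). \]
By $\Sigma^1_3$-induction we have $\forall n \, \exists z, w \, P(n,z,w)$. If $P(n,z,w)$ and $P(n',z',w')$, then uniqueness of successors and arithmetical induction give $z_m = z'_m$ for all $m \leq \min(n,n')$. Now use $\Sigma^1_3$-comprehension to form the sequence $z^*$ with
\[ k \in z^*_n \leftrightarrow \exists z, w \, ( \, P(n,z,w) \land k \in z_n \, ). \]
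Then $R(z^*_n, z^*_{n+1})$ for every $n$, contradicting $(\Omega 5)$ and $(\Omega 6)$.
\end{proof}

\section{A model of countable choice}

We now construct the model in which an instance of $\Omega$ will hold. Until we fix a generic filter we work in $L$, whose real line we denote by $\Lambda$.
\begin{quote}
\textsc{Convention:} The small sets, indices, sets of indices and automorphisms introduced below always belong to $L$, also when we are arguing in a generic extension.
\end{quote}

A \emph{node} is a nonempty finite sequence of elements of $\Lambda$. The \emph{children} of a finite sequence $s$ are the nodes $s \cat \lambda$, ordered according to $\lambda$; they are \emph{siblings} of one another. A set $S$ of nodes is \emph{small} if
\begin{enumerate}
\item it is closed under nonempty initial segments and has no infinite branch, and
\item for every finite sequence $s$, the set $S(s) = \{ \lambda : s \cat \lambda \in S \}$ is compact and well-ordered by the order of $\Lambda$.
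\end{enumerate}
Small sets are countable, finite unions of small sets are small, and every node lies in a small set. Let $\Gamma$ be the group of those automorphisms of the forest of nodes which preserve the order among siblings. Increasing bijections of $\Lambda$ are homeomorphisms, so $\Gamma$ preserves smallness.

\begin{lemm} \label{moving}
Let $S$ and $S_l \supseteq S$, for $l < \omega$, be small. There are $\sigma_l \in \Gamma$ fixing $S$ pointwise such that the sets $\sigma_l S_l \setminus S$ are pairwise disjoint and $\bigcup_l \sigma_l S_l$ is contained in a small set.
\end{lemm}
\begin{proof}
Fix $s \in S \cup \{ \emptyset \}$, and write $C = S(s)$ and $C_l = S_l(s)$. We define increasing bijections $f_{s,l}$ of $\Lambda$ which fix $C$ pointwise, treating each component $O$ of $\Lambda \setminus C$ separately. Let $\beta$ be the right endpoint of $O$, or any point of $O$ if $O$ is unbounded above. The set $C_l \cap O$ is bounded and, unless empty, has a least element. So an increasing bijection of $O$ moves it into the interval $O \cap (\beta - 2^{-l}, \beta)$. This interval is isomorphic to $\Lambda$, where any countable set can be translated off any other. Hence we can also arrange, by recursion on $l$, that the image of $C_l \cap O$ avoids the earlier images.

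The set $C^* = \bigcup_l f_{s,l}[C_l]$ is bounded. It is also well-ordered. For, as $C$ is well-ordered, a strictly decreasing sequence in $C^*$ would eventually lie in one component $O$. There it would stay below and away from $\beta$, so it would lie in finitely many of the well-ordered sets $f_{s,l}[C_l]$. It follows that the closure of $C^*$ is compact and well-ordered.

A node outside $S$ can be written uniquely as $s \cat \lambda \cat r$ with $s \in S \cup \{\emptyset\}$ and $\lambda \notin S(s)$. Let $\sigma_l$ send it to $s \cat f_{s,l}(\lambda) \cat r$. The sets $\sigma_l S_l \setminus S$ are then pairwise disjoint. For each $s \in S \cup \{\emptyset\}$, add to $\bigcup_l \sigma_l S_l$ the children of $s$ given by the closure of the corresponding $C^*$. The resulting set is small, because whatever lies strictly above a node outside $S$ comes from a single $\sigma_l S_l$.
\end{proof}

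Besides the nodes we need names for countable collections of them, for countable collections of such names, and so on. We therefore define \emph{indices} inductively. Every node is an index. The remaining indices are called \emph{lists}: a list is an $\omega$-sequence $i$ of indices such that $\ran j \subseteq \ran i$ for every list $j \in \ran i$, and such that the nodes in $\ran i$ form a small set. This small set is the \emph{support} $\supp i$. The support of a node is the set of its nonempty initial segments. Note that $j \in \ran i$ implies $\supp j \subseteq \supp i$.

The induction closes after $\omega_1$ stages, so by the continuum hypothesis there are $\omega_1$ lists. The group $\Gamma$ acts on lists termwise. For a nonempty small set $S$, let $I_S$ be the set of indices whose support is contained in $S$. Every countable subset of $I_S$ is contained in the range of a list with support $S$. If $\sigma \in \Gamma$ fixes $S$ pointwise, then it fixes $I_S$ pointwise.

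We turn to the forcing. For a finite sequence $s$ from $\Lambda$ and $k < \omega$, a condition in $\BB_{s,k}$ is a function $d$ assigning to finitely many children of $s$ binary strings of a common length $\ell(d) \geq 1$. The empty function is the weakest condition. We put $d' \leq d$ if $\dom d' \supseteq \dom d$ and, for all $t, t' \in \dom d$,
\[ d'(t) \text{ extends } d(t) \quad \text{and} \quad d'(t) + d'(t') \text{ is constant from place } \ell(d) - 1 \text{ onwards}. \]
Places are counted from 0, so the last digits of $d(t)$ and $d(t')$ settle whether these strings will agree or disagree ever after. Repeating all last digits always gives a stronger condition. Let $\BB$ be the finite support product of the $\BB_{s,k}$, let $A$ be the set of lists, and put
\[ \PP = \BB \times \JJ(A). \]
We write $p_{s,k}$ for the component of $p \in \PP$ in $\BB_{s,k}$. The finite set $\ind p$ consists of the nodes in the domains of the $p_{s,k}$ and the first entries of the positions of $p$. For a set $D$ of indices, $p \res D$ is obtained by keeping only the nodes in $D$ and the positions whose first entry is in $D$. These restrictions form the suborder $\PP \res D$. The group $\Gamma$ acts on $\PP$ by renaming indices.

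\begin{lemm} \label{basic}
The forcing $\PP$ has the countable chain condition. Moreover:
\begin{enumerate}
\item If $q \leq p \res D$ and $\ind p \cap \ind q \subseteq D$, then $p$ and $q$ are compatible.
\item Let $S$, $S_l$ and $\sigma_l$ be as in Lemma \ref{moving}, with $S$ nonempty. If $K \subseteq \omega$ is infinite and $\ind p \subseteq I_{S_l}$ for all $l \in K$, then $\{ \sigma_l p : l \in K \}$ is predense below $p \res I_S$.
\end{enumerate}
\end{lemm}
\begin{proof}
By the $\Delta$-system lemma, any uncountable subset of $\BB$ has an uncountable subset in which any two conditions use the same lengths in their common nonempty components, and the same strings at the common nodes of these components. Two such conditions are extended by their union. So $\BB$ has the Knaster property, and its product with $\JJ(A)$ has the countable chain condition.

(1) Since $\JJ(A)$ is a finite support product over $A$, we need only consider $d = p_{s,k}$ and $d' = q_{s,k}$. If their domains are disjoint, bring all strings to the same length by repeating last digits, and take the union. Otherwise pick a common node $t_0$. Prolong each $d(t)$ with $t \notin D$ to length $\ell(d')$ in such a way that its sum with $d'(t_0)$ is constant from place $\ell(d)-1$ onwards, and add these strings to $d'$. The result extends both $d$ and $d'$.

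(2) We have $(\sigma_l p) \res I_S = p \res I_S$. The support of an index in $\ind(\sigma_l p) \setminus I_S$ is contained in $\sigma_l S_l$ but not in $S$, so these sets of indices are pairwise disjoint for $l \in K$. Hence by (1) any $q \leq p \res I_S$ is compatible with $\sigma_l p$ for all but finitely many $l \in K$.
\end{proof}

Now fix a $\PP$-generic filter $G$ over $L$. By Lemma \ref{basic}(1), $\PP \res D$ is a complete suborder of $\PP$, with generic filter $G \res D$. If $p$ forces a statement about $L[G \res D]$ and $\PP \res D$-names, then $p \res D$ forces it as well.

For a child $t$ of $s$, the strings $p_{s,k}(t)$ with $p \in G$ have as their union a real $b_{t,k}$. We call $b_t = \langle b_{t,k} : k < \omega \rangle$ the \emph{label} of $t$. Say that two sequences $v$ and $w$ are \emph{parallel} if every $v_k + w_k$ is eventually constant, and in that case let $\sg(v,w)$ be the real whose $k$th digit is this constant. Being parallel is an equivalence relation, and
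\[ \sg(u,v) + \sg(v,w) = \sg(u,w). \]
Siblings have parallel labels. A condition $d \in \BB_{s,k}$ belongs to the generic filter precisely when the $b_{t,k}$ with $t \in \dom d$ extend its strings and their pairwise sums are constant from place $\ell(d)-1$ onwards.

\begin{lemm} \label{labels}
If $t$ is a node outside $D$, then $b_t \notin L[G \res D]$. In particular, distinct nodes have distinct labels.
\end{lemm}
\begin{proof}
Let $t$ be a child of $s$, and suppose $p$ forces $\dot b_t = \dot z$ for a $\PP \res D$-name $\dot z$. Choose $k$ with $p_{s,k}$ empty, and then $q \leq p$ which decides $\dot z_k(0)$ and has $t \in \dom q_{s,k}$. Changing the first digit of $q_{s,k}(t)$ gives another extension of $p$ with the same restriction to $D$. It forces the same value for $\dot z_k(0)$ and the opposite value for $\dot b_{t,k}(0)$, a contradiction.
\end{proof}

We will record information by admitting only some of the $x_\nu$ into our model. For a list $i$ and $m < \omega$, the \emph{fork} $F(i,m)$ consists of the two positions
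\[ \langle i, m \rangle \cat 0^m \cat 0 \quad \text{and} \quad \langle i, m \rangle \cat 0^m \cat 1 \]
of length $m+3$, called its \emph{tips}, together with their nonempty initial segments. The \emph{diagram} of $i$ is the real in $L$ which records, for all $n$ and $n'$, whether $i(n)$ is a node, whether it is a child of $i(n')$, whether it is a smaller sibling of $i(n')$, and whether it belongs to $\supp i(n')$.

By recursion on indices we define reals $g_j$ for all indices and $y_i$ for all lists:
\begin{itemize}
\item for a node $t$, we put $g_t = b_t$;
\item for a list $i$, the real $y_i$ codes the diagram of $i$ and the sequence $\langle g_{i(n)} : n < \omega \rangle$;
\item for a list $i$, the real $g_i$ codes the sequence whose $k$th term is the pair of sequences $x_\nu$ at the tips of $F(i, 2k + y_i(k))$.
\end{itemize}
A position is \emph{used} if it belongs to one of the forks $F(i, 2k + y_i(k))$. Finally, we write $\vec y$ for the family $\langle y_i : i \in A \rangle$ and put
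\[ Y = \{ y_i : i \in A \}, \qquad X = \bigcup_{i \in A} \big( \, 2^\omega \cap L[y_i] \, \big). \]

Let us collect some immediate consequences. We have $y_i \in L[G \res \ran i]$, and $\ran i \subseteq \ran j$ implies $L[y_i] \subseteq L[y_j]$. So $X$ is a directed union, and it contains every $g_j$. From $g_j$, for a list $j$, one can read off the used positions beginning with $j$ and their sequences $x_\nu$. Since $\Gamma$ preserves diagrams, $\sigma \dot y_i$ is forced to equal $\dot y_{\sigma i}$ for $\sigma \in \Gamma$, and hence $\sigma \dot X$ is forced to equal $\dot X$.

The next lemma says that the unused positions leave no trace in $X$.

\begin{lemm} \label{unused} \leavevmode
\begin{enumerate}
\item If $\nu$ is unused, then $x_\nu \notin X$.
\item Let $i$ be a list. If a real $e \in L[G \res \ran i]$ is definable in $L[G]$ from $\vec y$ and ordinals, then $e \in L[y_i]$.
\end{enumerate}
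\end{lemm}
\begin{proof}
For $p \in \PP$, let $p^-$ be the result of deleting the unused positions from $p$. We claim that if $p^- \in G$, then there is a generic filter $G' \ni p$ with $L[G'] = L[G]$ which yields the same family $\vec y$, but assigns a different sequence to each unused position of $p$.

Let $\nu_1, \ldots, \nu_r$ be the minimal unused positions of $p$; they have length at least 2. In $L$, choose for each $l < \omega$ positions $\nu_{1,l}, \ldots, \nu_{r,l}$, where $\nu_{h,l}$ differs from $\nu_h$ only in its last entry. As these last entries we take pairwise distinct infinite ordinals which occur in no position of $p$. The new positions are again minimal unused ones. Let $\pi_l$ exchange the cones above $\nu_h$ and $\nu_{h,l}$ for each $h$. By $(*)$, any $q \leq p^-$ is compatible with $\pi_l p$ for all but finitely many $l$. So $\pi_l p \in G$ for some $l$, and we let $G' = \pi_l^{-1} G$. This filter gives the same labels and assigns $x_{\pi_l \nu}$ to $\nu$. As $\pi_l$ fixes all used positions, induction on indices shows that $G'$ gives the same $g_j$ and $y_i$. As $\pi_l$ moves all unused positions of $p$, the claim follows.

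(1) Suppose $x_\nu$ is the $\alpha$th real of $L[y_i]$. Take $p \in G$ which forces this and has $\nu$ among its positions. By the claim, a different sequence is also the $\alpha$th real of $L[y_i]$, which is absurd.

(2) Put $D = \ran i$ and let $e = \{ n : \varphi(n, \vec y) \}$, suppressing ordinals. Choose a $\PP \res D$-name $\dot e$ for $e$, and $p \in G$ forcing that $\varphi$ defines $\dot e$. We show that
\[ n \in e \iff \exists q \in \PP \res D \, \big( \, q \leq p \res D, \ q^- \in G \text{ and } q \Vdash n \in \dot e \, \big). \]
This suffices, because the set of $q \in \PP \res D$ with $q^- \in G$ can be recovered from the $g_j$ with $j \in D$, and so lies in $L[y_i]$. For the direction from left to right, take $q$ in $G \res D$. Conversely, given $q$, define $r \leq p, q$ as follows. Its $\BB$-part is a common extension of those of $p$ and $q$ within the generic filter. Its $\JJ(A)$-part agrees with $q$ on $D$ and with $p$ elsewhere. Then $r$ forces $\varphi(n, \vec y)$ and $r^- \in G$, so $\varphi(n, \vec y)$ holds by the claim.
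\end{proof}

\begin{theo} \label{model}
The reals of $L(X)$ are exactly the elements of $X$. This model satisfies $\ZF + \ACw$, and in it $Y$ is defined by a $\Sigma^1_3$-formula without parameters.
\end{theo}
\begin{proof}
Since $X$ is closed under pairing, the $\ZF$-model $L(X)$ has a surjection from $\mathrm{Ord} \times X$ onto its universe which is definable from $X$. So each element of $L(X)$ is definable in $L[G]$ from $X$, ordinals and a single $y_i$. Such a definition is invariant under every $\sigma \in \Gamma$ which fixes $S = \supp i$ pointwise.

Let $e$ be a real defined in this way. If $p$ forces that $n$ satisfies the definition, then so does $p \res I_S$, by Lemmas \ref{moving} and \ref{basic}(2). Hence $e \in L[G \res I_S]$. By the countable chain condition, $e \in L[G \res \ran j]$ for some list $j$. So $e \in X$ by Lemma \ref{unused}(2).

For $\ACw$ it suffices, in view of the surjection above, to consider a sequence $\langle Z_n : n < \omega \rangle \in L(X)$ of nonempty subsets of $X$. Let it be defined from $X$, ordinals and $y_i$, and put $S = \supp i$. In $L$, choose for each $n$ a maximal antichain among the conditions $p$ for which there is a list $j$ with
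\[ p \Vdash \dot Z_n \cap L[\dot y_j] \neq \emptyset, \]
and choose such a $j$ for each member $p$. Enumerate the countably many resulting triples $(n,p,j)$ as $(n_l, p_l, j_l)$, each one occurring infinitely often. Choose small sets $S_l \supseteq S$ with $\ind p_l \cup \{ j_l \} \subseteq I_{S_l}$, and take $\sigma_l$ from Lemma \ref{moving}. The supports of the $\sigma_l j_l$ lie in one small set, so some list $j^*$ has all the $\sigma_l j_l$ in its range.

Given $n$, there is a triple $(n,p,j)$ with $p \in G$, because $Z_n$ is nonempty. By Lemma \ref{basic}(2) we have $\sigma_l p \in G$ for some $l$ at which this triple occurs. So $Z_n$ meets $L[y_{\sigma_l j}]$, which is contained in $L[y_{j^*}]$. Taking the least element of each $Z_n$ in the canonical well-ordering of $L[y_{j^*}]$ gives a choice function in $L(X)$.

Finally we define $Y$. Let $W$ be the extension of $L$ by the $\JJ(A)$-part of $G$. Every real of $L[G]$ lies in an extension of $W$ by the restriction of $\BB$ to a nonempty countable set of nodes. This restriction is a countable atomless poset, so the extension is a Cohen extension. By Lemma \ref{cohen}, Shoenfield's theorem and Lemma \ref{unused}(1), the solutions of $\Gen$ in $L(X)$ are therefore exactly the $x_\nu$ with $\nu$ used. Consider the following $\Sigma^1_3$-property of $y$:
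\begin{quote}
there are a real $r$ and a sequence of pairs $(z_k, z'_k)$ such that, for all $k$, both $z_k$ and $z'_k$ satisfy $\Gen$, begin with $r$ and have length $2k + y(k) + 3$, and they differ in their last term only.
\end{quote}
The real $y_i$ has this property, as witnessed by $g_i$. Conversely, let $y$ have it. Then $r$ is the real at a unique position $\langle i \rangle$, and $z_k, z'_k$ sit at two distinct used positions of length $2k + y(k) + 3$ which begin with $i$ and differ in their last entry only. These positions share their second entry, so they are the tips of one fork, which must be $F(i, 2k + y(k))$. As they are used, $y(k) = y_i(k)$. Hence $y = y_i$.
\end{proof}

\begin{rema}
Several ingredients of this construction are known. Well-founded subtrees serve as supports in Jensen's model of countable choice without dependent choice (see \cite[Chapter 8]{Jech}), and our verification of $\ACw$ follows the pattern of that model and of \cite{FGK}. Well-ordered subsets of a dense order serve as supports in \cite{HR}, and coding by leaving out Jensen-generic reals is used in \cite{KL}. What we have added are the parallel labels and the hierarchy of coded lists, both of which are needed for Lemma \ref{canonical} below.
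\end{rema}

\section{An ultrafilter is not conservative}

To obtain an instance of $\Omega$ in $L(X)$, we show that a sequence parallel to the labels of the children of $s$ determines one of these children, in a way which is insensitive to finite changes in its terms. The method resembles the use of least supports in Cohen's model (see \cite[Chapter 5]{Jech}).

Fix a node $s$. A \emph{selector} for $s$ is a sequence $v \in X$ which is parallel to the labels of the children of $s$. A list $i$ \emph{captures} $v$ if $\supp i$ contains a child $t$ of $s$ with $\sg(v,b_t) \in L[y_i]$. By the identity for $\sg$, this then holds for every child of $s$ in $\supp i$. Every selector is captured by some list, because $X$ is a directed union.

\begin{lemm} \label{common}
If $i$ and $j$ both capture $v$, then their supports have a child of $s$ in common.
\end{lemm}
\begin{proof}
Suppose not. Put $D = \ran i$ and $E = \ran j$, and pick children $t_1 \in D$ and $t_2 \in E$ of $s$. Take a $\PP \res D$-name $\dot e_1$ for $\sg(v,b_{t_1})$ and a $\PP \res E$-name $\dot e_2$ for $\sg(v,b_{t_2})$. Some condition $p$ forces
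\[ \dot e_1 + \dot e_2 = \sg(\dot b_{t_1}, \dot b_{t_2}). \]
Choose $k$ with $p_{s,k}$ empty, and then $q \leq p$ which decides $\dot e_1(k)$ and $\dot e_2(k)$ and has $t_1, t_2 \in \dom q_{s,k}$. Define $q'$ by appending one digit to each string $q_{s,k}(t)$: its last digit if $t \in D$, and the opposite digit otherwise. Then $q'$ extends $p$ and $q \res D$. It also extends $q \res E$, since no child of $s$ in $E$ lies in $D$. So $q$ and $q'$ force the same value for the $k$th digit of the left-hand side. But the $k$th digit of the right-hand side is the sum of the last digits of the strings at $t_1$ and $t_2$, and this sum has changed.
\end{proof}

For a list $i$ and a child $t$ of $s$ in $\supp i$, let $i^t$ be obtained from $i$ by putting $t$ in place of each term whose support contains a child of $s$ greater than $t$. This is again a list, its range is contained in that of $i$, and $t$ is the greatest child of $s$ in its support. Using the diagram, one obtains $y_{i^t}$ arithmetically, and uniformly, from $y_i$ and a number $n$ with $i(n) = t$.

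If $i$ captures $v$, let $t(i,v)$ be the least child $t$ of $s$ in $\supp i$ such that $i^t$ captures $v$. It exists because the children of $s$ in $\supp i$ are well-ordered and, by compactness, include a greatest one, for which $i^t = i$.

\begin{lemm} \label{canonical}
If $i$ and $j$ both capture $v$, then $t(i,v) = t(j,v)$.
\end{lemm}
\begin{proof}
Put $t = t(j,v)$. By symmetry it suffices to prove $t(i,v) \leq t$. By Lemma \ref{common}, the supports of $i$ and $j^t$ share a child $t_0 \leq t$ of $s$. By compactness there is a greatest child $t_1$ of $s$ in $\supp i$ with $t_1 \leq t$. We will show that $i^{t_1}$ captures $v$. Put
\[ D = \ran i, \qquad D_0 = \ran i^{t_1}, \qquad E = D_0 \cup \ran j^t. \]
Every index in $D \setminus D_0$ has a child of $s$ greater than $t$ in its support, and no index in $E$ does. In particular $D \cap E = D_0$, and $t_0 \in D_0$. The real $e = \sg(v, b_{t_0})$ lies in both $L[y_i]$ and $L[y_{j^t}]$. So it is definable from $\vec y$ and ordinals, and by Lemma \ref{unused}(2) we only have to prove $e \in L[G \res D_0]$.

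Take a $\PP \res D$-name $\dot e_1$ and a $\PP \res E$-name $\dot e_2$ for $e$, and $p \in G \res (D \cup E)$ forcing $\dot e_1 = \dot e_2$. Strengthening the finitely many nonempty components $p_{s,k}$, we may assume that each has $t_0$ in its domain. We claim that every common extension $r$ of $p \res D$ and $p \res E$ extends $p$. This is clear for the $\JJ(A)$-part. For a nonempty component $p_{s',k}$ there are two cases.
\begin{enumerate}
\item Suppose $s' = s$. Each $t' \in \dom p_{s,k}$ lies, together with $t_0$, in $D$ or in $E$. So $r_{s,k}(t')$ extends $p_{s,k}(t')$, and $r_{s,k}(t') + r_{s,k}(t_0)$ is constant from place $\ell(p_{s,k}) - 1$ onwards. Adding two such sums gives the same for any two nodes of $p_{s,k}$.
\item Suppose $s' \neq s$. If some child of $s'$ lies in $D \setminus D_0$, then a child of $s$ greater than $t$ is an initial segment of $s'$, so no child of $s'$ lies in $E$. Hence $\dom p_{s',k}$ is contained in $D$ or in $E$, and $r_{s',k} \leq p_{s',k}$ by assumption.
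\end{enumerate}

We can now show that
\[ n \in e \iff \exists q \in \PP \res D \, \big( \, q \leq p \res D, \ q \res D_0 \in G \text{ and } q \Vdash n \in \dot e_1 \, \big), \]
which defines $e$ in $L[G \res D_0]$. From left to right, take $q$ in $G \res D$. For the converse, suppose that $q$ is as stated but $n \notin e$. Choose $q' \in G \res E$ which extends $p \res E$ and $q \res D_0$ and forces $n \notin \dot e_2$. Since $D \cap E = D_0$, Lemma \ref{basic}(1) gives a common extension of $q$ and $q'$. It forces $\dot e_1 \neq \dot e_2$, yet by the claim it extends $p$. This is a contradiction.
\end{proof}

So we may write $t_s(v)$ for $t(i,v)$, where $i$ is any list capturing $v$. If $\sg(v,w)$ is identically 0, then $v$ and $w$ are captured by the same lists, and therefore $t_s(v) = t_s(w)$.

\begin{theo} \label{main}
There is a $\Sigma^1_4$-sentence which is provable in $\CA{3}(\U)$ but not in $\ZF + \ACw$.
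\end{theo}
\begin{proof}
By Theorems \ref{positive} and \ref{model} it suffices to find $\Sigma^1_3$-formulas $\theta$ and $\chi$ such that $\Omega(\theta,\chi)$ holds in $L(X)$.

Let $\theta(a,v,a')$ say that there are $y = y_i \in Y$, a node $s \in \supp i$ and a child $t \in \supp i$ of $s$ such that
\begin{enumerate}
\item $a = b_s$, $a' = b_t$, and $v$ is parallel to $a'$;
\item $\sg(v,b_t) \in L[y_{i^t}]$;
\item $\sg(v,b_{t'}) \notin L[y_{i^{t'}}]$ for every smaller sibling $t' \in \supp i$ of $t$.
\end{enumerate}
Here the nodes in $\supp i$ are represented by their places in the list, so that these conditions refer only to the real $y$ and not to $i$. The first is then arithmetical, the second $\Sigma^1_2$ and the third $\Pi^1_2$. Since $Y$ is $\Sigma^1_3$, so is $\theta$. By Lemmas \ref{labels} and \ref{canonical}, $\theta(a,v,a')$ holds precisely when $a$ is the label of a (unique) node $s$, the sequence $v$ is a selector for $s$, and $a'$ is the label of $t_s(v)$.

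Let $\chi(a,a')$ say that there is $y_i \in Y$ with $a, a' \in L[y_i]$ such that $\supp i$ contains no node labelled $a$ together with a child labelled $a'$. This formula is $\Sigma^1_3$ as well.

Every node has a selector, namely the label of any of its children, which gives $(\Omega 1)$ and $(\Omega 2)$. If $v$ is a selector for $s$ and $e \in X$, then so is $v^e$, which gives $(\Omega 3)$. If $v$ and $w$ are selectors for $s$ and every $v_k \cap w_k$ is infinite, then the eventual value of every $v_k + w_k$ is 0. Hence $t_s(v) = t_s(w)$, which gives $(\Omega 4)$. If the labels of a node and of one of its children lie in $L[y_i]$, then both nodes lie in $\supp i$ by Lemma \ref{labels}, which gives $(\Omega 5)$.

For $(\Omega 6)$, let $z \in X$, say $z \in L[y_i]$. If $\chi(z_n, z_{n+1})$ failed for all $n$, then the $z_n$ would be the labels along an infinite branch of $\supp i$. But $\supp i$ is well-founded in $L$, so it has a rank function, and hence has no infinite branch in $L[G]$ either.
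\end{proof}

The reals of a model of $\ZF + \ACw$ satisfy $\ZZ$ and the full scheme of countable choice. So we obtain:

\begin{coro}
The system $\ZZ(\U)$ is not conservative over $\ZZ$, and for $n \geq 3$ the system $\CA{n}(\U)$ is not conservative over $\CA{n}$. Both statements remain true if the scheme of countable choice is added on each side.
\end{coro}

\begin{rema}
By \cite{MS}, Theorem \ref{main} becomes false if $\Pi^1_3$ is replaced by $\Pi^1_2$, or $\Sigma^1_4$ by $\Pi^1_4$. It also becomes false if $\ACw$ is replaced by dependent choice, for then forcing with $\mathcal{P}(\omega)/\mathrm{fin}$ adds an ultrafilter without adding reals. Over $L(X)$ this forcing must add a real. Indeed, no model of $\ZF$ whose set of reals is $X$ has a nonprincipal ultrafilter on $\omega$.
\end{rema}

\section{The strength of several levels of standardness}

We return to nonstandard analysis. The theory $\SPOTS$ is defined in \cite[Section 4]{Hrbacek}, and we list only what we use. It contains $\ZF$ for $\in$-formulas. It has classes $\St_0 \subseteq \St_1$, where $\St_0$ consists of the standard sets, and a map $x \mapsto x^+$ on $\St_1$ which is the identity on $\St_0$ (this map is written $\mathbf{I}_{\{0\}}^{\{1\}}$ there). It proves:
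\begin{enumerate}
\item \emph{Transfer}: $\in$-formulas with standard parameters are absolute between $\St_0$ and the universe.
\item \emph{Nontriviality}: some natural number $H \in \St_1$ exceeds all standard natural numbers.
\item \emph{Standard part}: for every $x \subseteq \NN$ there is a standard subset of $\NN$ with the same standard elements.
\item \emph{Finite standardisation}: for every formula $\Phi(n)$ with arbitrary parameters,
\[ \forall m \in \NN \cap \St_0 \; \exists x \in \St_0 \; \forall n \in \St_0 \; \big( \, n \in x \leftrightarrow n \in m \land \Phi(n) \, \big). \]
\item \emph{Shift}: let $\Phi$ be built from $\in$ and $=$ with all quantifiers restricted to $\St_0$, and let $\Phi^+$ have them restricted to $\St_1$ instead. Then for all $x_1, \ldots, x_r \in \St_1$,
\[ \Phi(x_1, \ldots, x_r) \leftrightarrow \Phi^+(x_1^+, \ldots, x_r^+). \]
\end{enumerate}
The last two are the axiom $\mathbf{SF}$ and a special case of the axiom $\mathbf{HO}$. The following argument is the one from \cite[Section 4]{BBS}, with the shift doing the work of saturation and overspill.

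\begin{theo} \label{spots}
Every sentence of second-order arithmetic which is provable in $\ZZ(\U)$ is provable in $\SPOTS$.
\end{theo}
\begin{proof}
Fix $H$ as in (2). We interpret numbers as standard natural numbers, sets as standard subsets of $\NN$, and $\U(x)$ as $H \in x$. The basic arithmetical axioms, induction for sets and the ultrafilter axioms follow from transfer and the choice of $H$.

For comprehension, note that a formula of the extended language translates into a formula $\Phi(n,H)$ whose quantifiers are restricted to $\St_0$ and whose other parameters are standard. The instance of (4) for $\Phi(n,H)$ is a formula of the same kind, with $\NN$ as a further standard parameter. So by (5) we have
\[ \forall m \in \NN \cap \St_1 \; \exists x \in \St_1 \; \forall n \in \St_1 \; \big( \, n \in x \leftrightarrow n \in m \land \Phi^+(n,H^+) \, \big). \]
Take $m = H$ and a corresponding $x$. For a standard natural number $n$ we have $n \in H$ and $n^+ = n$, so a second use of (5) gives
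\[ n \in x \iff \Phi^+(n,H^+) \iff \Phi(n,H). \]
The standard part of $x \cap \NN$ is the required set.

Thus $\ZZ(\U)$ is interpreted. A sentence without $\U$ is translated into its relativisation to $\St_0$, which by transfer is equivalent to the sentence itself.
\end{proof}

Together with Theorem \ref{main} this gives:

\begin{coro}
The theory $\SPOTS$ proves a $\Sigma^1_4$-sentence which is not provable in $\ZF + \ACw$. In particular, it is not conservative over $\ZF$.
\end{coro}

\begin{rema}
Hrbacek proves that $\SPOTS$ is conservative over $\ZF$ with dependent choice. An earlier version of \cite{Hrbacek} claimed the same for countable choice. The corrected version withdraws this claim as unproved, because the forcing involved might add countable sets. The corollary shows that the claim is false.
\end{rema}

\section{Conclusion}

We have seen that the conservation theorems for ultrafilters stop at $\Pi^1_2$-comprehension. From $\Pi^1_3$-comprehension onwards, an ultrafilter proves instances of dependent choice which are out of reach even for $\ZF$ with countable choice. These instances become theorems of $\SPOTS$ through the coding of external properties by sets of nonstandard finite length, the mechanism which accounts for the strength of countable saturation in \cite{BBS}.

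The second-order consequences of $\ZZ(\U)$ thus properly extend $\ZZ$, while they all follow from $\ZZ$ with dependent choice. We do not know a natural axiomatisation of them. Nor do we know whether $\SPOTS$ becomes conservative over $\ZF$ when the standard part axiom is the only form of standardisation retained.

\end{document}
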